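\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Random multiplicative functions on Piatetski-Shapiro sequences:\\ every exponent, every moment, and the transition at $c=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. For every non-integer $c>1$ we find the limiting distribution and all limiting moments of $N^{-1/2}\sum_{n\le N}f(\fl{n^c})$. In particular we obtain an asymptotic formula for the multiplicative energy of every Piatetski-Shapiro sequence. The limit is Gaussian, and the energy is asymptotically minimal, exactly when $c$ is not a ratio of logarithms of positive rationals. Otherwise the limit is an explicit Gaussian mixture. Previously the energy and the limit law were known only for almost every $c<8/7$. We also determine the transition to better than square-root cancellation as $c\to1$, a problem left open by Zhu and Zhang.
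\end{abstract}

\section{Introduction}

A Steinhaus random multiplicative function $f$ is completely multiplicative, with the values $f(p)$ independent and uniform on the unit circle. We extend it multiplicatively to $\Q_{>0}$. For $c>1$ put
\[
\cA=\{\fl{n^c}:n\ge1\},\qquad \cA_N=\{\fl{n^c}:n\le N\},\qquad S_N=\sum_{n\le N}f(\fl{n^c}).
\]
The fourth moment $\E|S_N|^4$ equals the multiplicative energy $E^\times(\cA_N)$, the number of solutions of $m_1m_2=m_3m_4$ in $\cA_N$. Throughout, $\cZ$ is a standard complex Gaussian independent of $f$.

\subsection{Previous results}

Harper \cite{H} proved that
\begin{equation}\label{harper}
\E\Big|\sum_{m\le X}f(m)\Big|\asymp \frac{\sqrt X}{(\log\log X)^{1/4}}.
\end{equation}
This covers integer $c$, since $f^c$ is then again a Steinhaus function. In contrast, Soundararajan and Xu \cite{SX} gave criteria, based on multiplicative energy, for sums over subsets to be Gaussian. For non-integer $c$, the best results we know of are those of Zhu and Zhang \cite{ZZ}:
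\begin{enumerate}
\item For almost every $c\in(1,8/7)$ one has $E^\times(\cA_N)\sim2N^2$ and $S_N/\sqrt N\to\cZ$ in distribution. The proof is metric and gives no specific admissible $c$.
\item The formula $E^\times(\cA_N)\sim2N^2$ fails for $c=\log(u+1)/\log u$, for integers $u\ge5$.
\item If $c=c(N)$ and $(c-1)\log N\to0$, then $\E|S_N|=o(\sqrt N)$.
\end{enumerate}
They note that $8/7$ is the limit of their method, and they leave open the transition between (1) and (3).

\subsection{New results}

For $a/b>0$ in lowest terms let $H(a/b)=\max(a,b)$. Define
\[
\Gamma_c=\{r\in\Q_{>0}:r^c\in\Q\},\qquad V_c=\sum_{r\in\Gamma_c}\frac{f(r^c)}{H(r)H(r^c)}.
\]

\begin{theorem}\label{main}
Let $c>1$ be any non-integer. The series $V_c$ converges absolutely, $V_c\ge0$, and
\[
S_N/\sqrt N\longrightarrow\sqrt{V_c}\,\cZ
\]
in distribution, with convergence of all mixed moments. In particular, for each fixed $k\ge1$ the number of solutions of $m_1\cdots m_k=m_{k+1}\cdots m_{2k}$ in $\cA_N$ is asymptotic to
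\[
k!\,N^k\sum_{\substack{r_1,\dots,r_k\in\Gamma_c\\ r_1\cdots r_k=1}}\ \prod_{i=1}^k\frac1{H(r_i)H(r_i^c)}.
\]
\end{theorem}

\begin{corollary}\label{cor}
For every non-integer $c>1$,
\[
E^\times(\cA_N)\sim2N^2\sum_{r\in\Gamma_c}\frac1{H(r)^2H(r^c)^2},\qquad
\E|S_N|\sim\frac{\sqrt\pi}2\,\E\big[\sqrt{V_c}\,\big]\sqrt N\asymp\sqrt N.
\]
The following are equivalent:
\begin{enumerate}
\item[(a)] $E^\times(\cA_N)\sim2N^2$;
\item[(b)] $S_N/\sqrt N\to\cZ$ in distribution;
\item[(c)] $c$ is not of the form $\log s/\log r$ with rationals $r,s>1$.
\end{enumerate}
\end{corollary}

The corollary is immediate from the theorem. Indeed $\E V_c=1$, the limit has fourth absolute moment $2\E V_c^2$, and (c) says that $\Gamma_c=\{1\}$.

So the exceptional set is countable and explicit. By the Gelfond--Schneider theorem, every irrational algebraic $c>1$ has a Gaussian limit. No rational exponent does: for $c=p/q$ in lowest terms with $q\ge2$, the group $\Gamma_c$ consists of the $q$th powers, and
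\[
E^\times(\cA_N)\sim\Big(4\,\frac{\zeta(2p+2q-1)}{\zeta(2p+2q)}-2\Big)N^2.
\]

Our second theorem settles the transition.

\begin{theorem}\label{trans}
Let $c=c(N)>1$ tend to $1$, and put $\tau=(c-1)\log N$. If $\tau\sqrt{\log\log N}\to\infty$, then
\begin{equation}\label{transeq}
\frac{S_N}{\sqrt{N(1-e^{-\tau})}}\to\cZ\ \text{ in distribution},\qquad
\E|S_N|\sim\frac{\sqrt\pi}2\sqrt{N(1-e^{-\tau})}.
\end{equation}
With no condition on $\tau$, we have $\E|S_N|/\sqrt N=\frac{\sqrt\pi}2\sqrt{1-e^{-\tau}}+o(1)$. Hence better than square-root cancellation occurs if and only if $(c-1)\log N\to0$.
\end{theorem}

The range in \eqref{transeq} is essentially optimal. If $\tau\sqrt{\log\log N}\to0$, then $\E|S_N|\asymp\sqrt N(\log\log N)^{-1/4}$ by \cite[Corollary 1.1]{ZZ}, so the asymptotic formula in \eqref{transeq} fails.

\subsection{Method and related work}

The main new ingredient is Proposition~\ref{bilinear}, a power saving over the trivial bound for the operator norm of the matrix $(1_\cA(uv))$. It holds for all non-integer $c>1$. We do not expand $1_\cA$ in a Fourier series. Instead we show that a large norm would force $(x_0+jd)^c$ to be close to an integer for too many $j$. Proposition~\ref{moments} then reduces all moments to counting pairs of elements whose ratio has small height. These ratios are controlled by a determinant argument in the style of Bombieri and Pila \cite{BP}.

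The matrix parametrization in Section~4 is classical; see \cite{VW}. For the method of moments in this subject, see for example \cite{PWX}. In Theorem~\ref{trans} we subtract the density of the set and apply \eqref{harper}. This device is taken from Xu \cite{X}, who obtained the same normalization for most sets of a given density. Corrections to the fourth moment that are weighted by heights also occur in Schlitt's work \cite{S} on periodic weights.

\medskip\noindent\textbf{Notation.} We write $\gamma=1/c$, $X=N^c$, $\delta=N/X$ and $e(t)=e^{2\pi it}$. For a real number, $\|\cdot\|$ is the distance to $\mathbb Z$; for a matrix, it is the $\ell^2$ operator norm. We use the divisor bound freely. Distinct positive rationals satisfy
\begin{equation}\label{sep}
|\log r-\log r'|\ge\frac1{H(r)H(r')}.
\end{equation}

\section{Two standard tools}

\begin{lemma}\label{vdc}
Let $0<\kappa<1$, and let $\phi$ be real and smooth on an interval $I$ of length at most $L$, where $L\ge2$. Assume one of the following on $I$.
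\begin{enumerate}
\item[(a)] For some $k\ge2$ we have $|\phi^{(k)}|\asymp\lambda$, where $L^{-4+2^{3-k}+\kappa}\ll\lambda\ll L^{-\kappa}$.
\item[(b)] For all $k\ge2$ we have $|\phi^{(k)}|\asymp_k FL^{-k}$, where $L^\kappa\ll F\ll L^{1/\kappa}$.
\end{enumerate}
Then, uniformly over arcs $\mathcal J\subset\mathbb R/\mathbb Z$,
\[
\sum_{n\in I}e(\phi(n))\ll L^{1-\sigma},\qquad \#\{n\in I:\phi(n)\in\mathcal J\}=|I||\mathcal J|+O(L^{1-\sigma}).
\]
Here $\sigma\in(0,1)$ depends only on $k,\kappa$ in case (a), and only on $\kappa$ in case (b).
\end{lemma}

\begin{proof}
Van der Corput's derivative test \cite[Theorems 5.9 and 5.13]{T} gives
\[
\sum_{n\in I}e(h\phi(n))\ll L(h\lambda)^{1/(2^k-2)}+L^{1-2^{2-k}}(h\lambda)^{-1/(2^k-2)}+1.
\]
In case (a) this saves a power of $L$ for all $1\le h\le L^{\kappa/2}$. The Erd\H os--Tur\'an inequality \cite[Chapter 2]{KN} then gives the count. In case (b), take the least $k\ge2$ with $FL^{-k}\le L^{-1/2}$. Then $k\ll_\kappa1$ and $FL^{-k}\gg\min(L^{\kappa-2},L^{-3/2})$, so (a) applies with $\min(\kappa,1/2)$ in place of $\kappa$.
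\end{proof}

We also use the double large sieve of Bombieri and Iwaniec \cite[Lemma 2.4]{BI}. For finite families of reals with $|x_i|\le P_1$ and $|y_j|\le P_2$, it states that
\begin{equation}\label{dls}
\Big|\sum_{i,j}e(x_iy_j)\Big|^2\ll(1+P_1P_2)\,\#\{(i,i'):|x_i-x_{i'}|\le P_2^{-1}\}\,\#\{(j,j'):|y_j-y_{j'}|\le P_1^{-1}\}.
\end{equation}

\section{A bilinear estimate for every exponent}

\begin{proposition}\label{bilinear}
Fix a non-integer $c>1$ and $\eta>0$. There is $\sigma=\sigma(c,\eta)>0$ with the following property. If $N\ge1$ is real, $AG=X=N^c$ and $A,G\ge X^\eta$, then the matrix
\[
M=\big(1_\cA(uv)\big)_{A<u\le2A,\ G<v\le2G}
\]
satisfies $\|M\|\ll_{c,\eta}N^{1/2-\sigma}$.
\end{proposition}

\begin{proof}
Put $\beta=\min(\eta,c-1,1)/10$ and
\[
J=\fl{N^\beta},\qquad K=\lceil N^{2\sigma}\rceil,\qquad D=8K^4.
\]
Then $J^{10}\le\min(A,G,N,\delta^{-1})$. We choose $\sigma$ at the end; in particular it will be so small that $D^3\le J^{1/2}$ for large $N$. Suppose that $N$ is large and $\|M\|^2\ge N/K$. We derive a contradiction.

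Regard $M$ as a bipartite graph, and let $E(U,V)$ be the number of edges between $U$ and $V$. If $(u,v)$ is an edge, then $uv=\fl{n^c}$ for some integer $n$. Since $uv>X$, the mean value theorem gives
\begin{equation}\label{edge}
0\le n-u^\gamma v^\gamma\le\delta.
\end{equation}
By the divisor bound each $n$ accounts for $N^{o(1)}$ edges. So there are at most $NK$ edges.

\medskip\noindent\emph{Step 1: a dense subgraph.} Let $\mathcal N(\cdot)$ denote the neighbourhood of a vertex. Summing over edges $(u,v)$, we have
\[
\sum E(\mathcal N(v),\mathcal N(u))=\operatorname{tr}\big((MM^{T})^2\big)\ge\frac{N^2}{K^2},\qquad
\sum|\mathcal N(u)||\mathcal N(v)|\le(NK)^2.
\]
Hence some edge gives sets $U_0=\mathcal N(v)$ and $V_0=\mathcal N(u)$ with
\[
E_0:=E(U_0,V_0)\ge\frac{|U_0||V_0|}{2K^4}+\frac N{2K^3}.
\]
In this subgraph, repeatedly delete vertices of $U_0$ of degree less than $E_0/(4|U_0|)$ and vertices of $V_0$ of degree less than $E_0/(4|V_0|)$. At most half of the edges are lost. We obtain sets $U,V$ such that $E(U,V)\ge N/D$ and every vertex is adjacent to a proportion at least $1/D$ of the opposite set.

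\medskip\noindent\emph{Step 2: two vertices that are close, but not too close.} Take a maximal $AJ^{-3}$-separated subset of $U$ and a maximal $GJ^{-3}$-separated subset of $V$. Suppose both have at most $2DJ$ elements. Then $U\times V$ is covered by $4D^2J^2$ rectangles, on each of which $(uv)^\gamma$ varies by $O(NJ^{-3})$. By \eqref{edge} and the divisor bound,
\[
E(U,V)\le D^2J^{-1}N^{1+o(1)}<N/D,
\]
which is false. By symmetry we may therefore assume that the subset of $U$ has more than $2DJ$ elements.

Some $2D$ of these elements lie in an interval of length $A/J$. Their neighbourhoods in $V$ have total size at least $2|V|$, so the pairwise intersections have total size at least $|V|$. Thus two of them, say $u_1<u_2$, have a common neighbourhood $V'\subset V$ with $|V'|\ge|V|/(2D^2)$. Put $d=u_2^\gamma-u_1^\gamma$ and $\rho=d/A^\gamma$. Then
\begin{equation}\label{step}
J^{-3}\ll\rho\le J^{-1},\qquad \|dv^\gamma\|\le\delta\quad(v\in V').
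\end{equation}
Let $U'$ be the set of $u\in U$ with at least $|V'|/(2D)$ neighbours in $V'$. Since $E(U,V')\ge|U||V'|/D$, we have $|U'|\ge|U|/(2D)$. As $|U||V|\ge N/D$, this gives
\begin{equation}\label{size}
|U'||V'|\ge N/(4D^4).
\end{equation}

\medskip\noindent\emph{Step 3: the shifts of $u^\gamma$ by multiples of $d$ cluster.} For $u\in U'$ and $1\le j\le J$ put $x_{u,j}=u^\gamma-jd$, so that $|x_{u,j}|\le2A^\gamma$. If $v\in V'$ is adjacent to $u$, then \eqref{edge} and \eqref{step} give
\begin{equation}\label{near}
\|x_{u,j}v^\gamma\|\le2J\delta\le2J^{-9}.
\end{equation}
This applies to a proportion at least $1/(2D)$ of all triples $(u,j,v)$.

The Fej\'er kernel $\sum_{|h|<8D}(1-\frac{|h|}{8D})e(ht)$ is nonnegative, and it is at least $4D$ when $\|t\|\le1/(32D)$. Its average over the points $t=x_{u,j}v^\gamma$ is therefore at least $2$. The term $h=0$ contributes $1$, so for some $1\le h<8D$,
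\[
\Big|\sum_{u\in U'}\sum_{j\le J}\sum_{v\in V'}e(hx_{u,j}v^\gamma)\Big|\ge\frac{|U'|J|V'|}{16D}.
\]
Apply \eqref{dls} to the families $hx_{u,j}$ and $v^\gamma$, with $P_1=2hA^\gamma$ and $P_2=2G^\gamma$. If $v,v'\in V'$ and $|v^\gamma-v'^\gamma|\le P_1^{-1}$, then $|(u_1v)^\gamma-(u_1v')^\gamma|\le1$. Since $u_1v'\in\cA$, there are $O(1)$ choices of $v'$ for each $v$.

Let $\mathcal C$ be the number of solutions of $|x_{u,j}-x_{u',j'}|\le G^{-\gamma}$. We have shown that
\[
\big(|U'|J|V'|/D\big)^2\ll DN\,\mathcal C\,|V'|.
\]
By \eqref{size}, $\mathcal C\gg|U'|J^2D^{-7}$. Hence some interval of length $2G^{-\gamma}$ contains $x_{u,j}$ for $\gg JD^{-7}$ pairs $(u,j)$.

\medskip\noindent\emph{Step 4: sharpening the cluster.} By averaging, some $v\in V'$ is adjacent to $u$ for $\gg JD^{-8}$ of these pairs. The corresponding numbers $x_{u,j}v^\gamma$ lie in an interval of length $4$ and satisfy \eqref{near}. So $\gg JD^{-8}$ of them are within $2J\delta$ of a single integer $n_0$. With $x_0=n_0v^{-\gamma}$, these pairs satisfy
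\[
x_0+jd=u^\gamma+O(J\delta G^{-\gamma})=u^\gamma\big(1+O(J/X)\big).
\]
Set $\phi(t)=(x_0+td)^c$. Then $\phi(j)=u+O(J/G)=u+O(J^{-9})$. In particular $j$ determines $u$, and so
\begin{equation}\label{many}
\#\{j\in I:\|\phi(j)\|\ll J^{-9}\}\gg JD^{-8},
\end{equation}
where $I=\{t\in[1,J]:A^\gamma/2\le x_0+td\le3A^\gamma\}$.

\medskip\noindent\emph{Step 5: the contradiction.} Because $c$ is not an integer, $|\phi^{(k)}|\asymp_{c,k}A\rho^k$ on $I$ for every $k$. Take the least $k$ with $A\rho^k\le J^{-1/8}$. From $J^{10}\le A\le N^c$ and \eqref{step} we get
\[
4\le k\ll_{c,\eta}1,\qquad A\rho^k\ge\rho J^{-1/8}\gg J^{-25/8}.
\]
Thus Lemma~\ref{vdc}(a) applies with $L=J$ and $\kappa=1/8$. It bounds the left side of \eqref{many} by $O(J^{1-\sigma_1})$, where $\sigma_1\in(0,1)$ depends only on $c$ and $\eta$, and not on $\sigma$. Now take $\sigma=\beta\sigma_1/200$. Then $D^8\ll N^{64\sigma}=o(J^{\sigma_1})$, which contradicts \eqref{many}. This choice also gives $D^3\le J^{1/2}$ for large $N$, as assumed.
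\end{proof}

\section{From bilinear estimates to all moments}

For $a/b$ in lowest terms put $H^*(a/b)=ab$. Fix $k\ge1$, and let $Z\ge2$ and $Y=Z^{2k}$. Let $w:\N\to[-1,1]$ be supported on $(Y,X]$, and suppose that $B=\sum_m w(m)^2\ge1$. Define
\[
T=\sum_m w(m)f(m),\qquad R(s)=\sum_{m/n=s}w(m)w(n),\qquad Q=\sum_{H^*(s)\le Y}R(s)f(s).
\]
Let $\Lambda$ be the operator norm of the matrix $(w(xy))_{x,y>Z}$.

\begin{proposition}\label{moments}
Uniformly in $w$ and $Z$,
\[
\E|T|^{2k}=k!\,\E Q^k+O_k\big(X^{o(1)}\Lambda B^{k-1/2}+Y^{4k}B^{k-1}\big).
\]
\end{proposition}

Since $w$ may change sign, we cannot simply discard coprimality conditions. The next lemma separates the variables instead. Call $F:\N^L\to\mathbb C$ \emph{admissible} if
\[
F(\mathbf d)=\prod_pF_p\big(v_p(d_1),\dots,v_p(d_L)\big),\qquad F_p(\mathbf 0)=1,\qquad |F_p|\le1.
\]

\begin{lemma}\label{separate}
If $F$ is admissible, there are random functions $\phi_1,\dots,\phi_L$ such that $F(\mathbf d)=\E\prod_l\phi_l(d_l)$ and $|\phi_l(d)|\le\prod_p(1+v_p(d))^{C}$. Here $C$ depends only on $L$.
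\end{lemma}

\begin{proof}
We construct multiplicative functions $\phi_l$, independently at each prime $p$. Choose a nonzero $\mathbf u\in\mathbb Z_{\ge0}^L$ with probability $\pi(\mathbf u)$ proportional to $(1+\max_lu_l)^{-L-1}$. For the indices with $u_l>0$, choose unimodular numbers $z_l$ according to Haar measure on the group defined by $\prod z_l=1$. For $v\ge1$ set $\phi_l(p^v)=z_l$ if $v=u_l$, and $\phi_l(p^v)=0$ otherwise. Finally, at the first index $l$ where $u_l$ is maximal, multiply $\phi_l(p^{u_l})$ by $F_p(\mathbf u)/\pi(\mathbf u)$.

Then $|\phi_l(p^v)|\ll_L(1+v)^{L+1}$ for $v\ge1$, which gives the stated bound. Every nonempty proper subproduct of the $z_l$ has mean zero. So for $\mathbf v\ne\mathbf 0$ only the event $\mathbf u=\mathbf v$ contributes to $\E\prod_l\phi_l(p^{v_l})$, and it contributes $F_p(\mathbf v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
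By orthogonality, $\E|T|^{2k}$ is the sum of $W=\prod_iw(m_i)w(n_i)$ over the solutions of $m_1\cdots m_k=n_1\cdots n_k$. For each solution form a bipartite graph on the $2k$ variables, linking $m_i$ to $n_j$ when $H^*(m_i/n_j)\le Y$. Let $\nu$ be its number of perfect matchings. Then $k!\,\E Q^k=\sum\nu W$. It remains to treat the solutions with $\nu\ne1$.

If $\nu\ge2$, the graph has no isolated vertex and at most $k-1$ components. We ignore the equation and sum over each component separately. For a component with $t$ vertices, bound the product of the $|w|$ by $\frac12(w(m)^2+w(n)^2)$, where $m,n$ are two of its variables. Starting from either one, there are at most $Y^2$ choices for each further variable. So the component contributes at most $BY^{2t}$, and the total is $O(Y^{4k}B^{k-1})$.

Now consider $\nu=0$. Solutions correspond bijectively to $k\times k$ matrices $\mathbf d=(d_{ij})$ of positive integers such that
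\begin{equation}\label{coprime}
\gcd(d_{ij},d_{i'j'})=1\quad\text{whenever } i<i',\ j>j',
\end{equation}
through $m_i=\prod_jd_{ij}$ and $n_j=\prod_id_{ij}$. To see this, fix a prime $p$. Cut an interval of length $v_p(m_1\cdots m_k)$ into consecutive pieces of lengths $v_p(m_i)$, and also into consecutive pieces of lengths $v_p(n_j)$. Let $v_p(d_{ij})$ be the length of the overlap of the $i$th and $j$th pieces. Conversely, \eqref{coprime} says that the positions of the entries divisible by $p$ form a chain, and listing them in order recovers this construction.

Call an entry \emph{large} if it exceeds $Z$. If $W\ne0$, every row and column has a large entry. If each has exactly one, the large entries give a perfect matching, because $Z^{2k-2}\le Y$. So when $\nu=0$, some row or column has two large entries. Fix one of the $O(1)$ patterns of large entries with this property. We must bound the sum of $1_{\nu=0}W$ over the matrices with this pattern that satisfy \eqref{coprime}.

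For positive integers $y$ we have
\[
1_{y\le Y}=\int_{\mathbb R}y^{it}\psi(t)\,dt,\qquad \int_{\mathbb R}|\psi(t)|\,dt\ll\log Y.
\]
This is Fourier inversion for the even trapezoid that equals $1$ on $[0,\log\fl Y]$ and vanishes beyond $\log(\fl Y+1)$. The function $1_{\nu=0}$ is a fixed multilinear polynomial in the $k^2$ link indicators. Each function $\mathbf d\mapsto H^*(m_i/n_j)^{it}$ is admissible, and so is the indicator of \eqref{coprime}. Hence the indicator of ``$\nu=0$ and \eqref{coprime}'' is an integral of admissible functions, with total mass $X^{o(1)}$.

By Lemma~\ref{separate} it therefore suffices, at a cost of $X^{o(1)}$, to bound
\[
\Sigma=\sum_{\mathbf d}\prod_{i,j}\phi_{ij}(d_{ij})\prod_iw(m_i)w(n_i),\qquad|\phi_{ij}|\le1.
\]
Here $\mathbf d$ is unrestricted, and the pattern has been absorbed into the $\phi_{ij}$. After permuting or transposing, we may assume that $\phi_{11}$ and $\phi_{12}$ vanish on $[1,Z]$.

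Fix rows $2,\dots,k$ and put $b_j=\prod_{i\ge2}d_{ij}$. The sum over the first row is a bilinear form with kernel $w(xy)$ in the variables $x=d_{11}>Z$ and $y=d_{12}\cdots d_{1k}>Z$. By the definition of $\Lambda$ and the divisor bound, its modulus is at most
\[
X^{o(1)}\Lambda\prod_{i\ge2}|w(m_i)|\prod_{j=1}^k\Big(\sum_dw(db_j)^2\Big)^{1/2}.
\]
Sum over the remaining rows using Cauchy--Schwarz and the divisor bound. This gives
\[
|\Sigma|\le X^{o(1)}\Lambda\Big(\sum_{(d_{ij})_{i\ge2}}\prod_{i\ge2}w(m_i)^2\Big)^{1/2}\Big(\sum_{\mathbf d}\prod_jw(n_j)^2\Big)^{1/2}\le X^{o(1)}\Lambda B^{k-1/2}.\qedhere
\]
\end{proof}

\section{Rational points near the curve $s=r^c$}

Call $(r,s)\in\Q_{>0}^2$ \emph{resonant} if
\[
|\log s-c\log r|\le(c-1)\big(H(r)H(s)\big)^{-13}.
\]

\begin{lemma}\label{res}
Uniformly for $1<c\le C$ and $P\ge1$,
\[
\sum_{\substack{(r,s)\ \mathrm{resonant}\\ H(r)H(s)\ge P}}\frac1{H(r)H(s)}\ll_CP^{-1/4}.
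\]
\end{lemma}

\begin{proof}
It suffices to show that $O(P^{2/3}\log2P)$ resonant pairs have $P\le H(r)H(s)<2P$. We may assume that $P$ is large. By \eqref{sep}, distinct such pairs have distinct $r$. Also $|\log r|\le\log2P$. So it is enough to rule out four such pairs $(r_i,s_i)$ with all $\log r_i$ in an interval of length $\kappa P^{-2/3}$, for a small constant $\kappa$.

Write $r_i=p_i/q_i$ and $s_i=a_i/b_i$ in lowest terms. Consider the integer
\[
\Delta=\det\big(p_ia_i,\ p_ib_i,\ q_ia_i,\ q_ib_i\big)_{i\le4}=\Delta'\prod_i(p_iq_ia_ib_i)^{1/2},
\]
where $\Delta'$ is the determinant with entries $r_i^{\pm1/2}s_i^{\pm1/2}$. Dividing every $r_i$ by $r_1$ and every $s_i$ by $r_1^c$ does not change $\Delta'$. Let $y_i=\log(r_i/r_1)$, and let $\lambda_1,\dots,\lambda_4$ be the numbers $(\pm1\pm c)/2$. Resonance gives
\[
\Delta'=\det(e^{\lambda_jy_i})+O\big((c-1)P^{-13}\big).
\]
The quotient $\det(e^{\lambda_jy_i})/\prod_{i<j}(\lambda_i-\lambda_j)(y_i-y_j)$ is an entire function of the eight variables $\lambda_j,y_i$. Taylor expansion shows that it equals $1/12$ at $\mathbf y=0$. It is therefore $\asymp1$ in our range. Moreover
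\[
\prod_{i<j}|\lambda_i-\lambda_j|=c^2(c^2-1),\qquad (2P)^{-12}\le\prod_{i<j}|y_i-y_j|\le\kappa^6P^{-4},
\]
where the lower bound comes from \eqref{sep}. For large $P$ we deduce that $0<|\Delta'|\ll\kappa^6P^{-4}$. Hence $0<|\Delta|\ll\kappa^6$, which is impossible for small $\kappa$.
\end{proof}

Let $g(s)$ be the sum of $1/(H(r)H(s))$ over all $r$ for which $(r,s)$ is resonant. The lemma gives $\sum_sg(s)<\infty$.

\section{Proof of Theorem~\ref{main}}

For $r\in\Gamma_c$ the pair $(r,r^c)$ is resonant, so $V_c$ converges absolutely and is bounded. Next,
\[
H(r)^{-1}=e^{-|\log r|/2}\prod_pp^{-|v_p(r)|/2}
\]
is a positive definite function on the group $\Q_{>0}$, because $e^{-|x|}$ is positive definite on $\mathbb R$. Thus $r\mapsto1/(H(r)H(r^c))$ is positive definite and summable on $\Gamma_c$. Its Fourier transform is nonnegative, and so $V_c\ge0$.

Now let $N$ be real, fix $0<\varepsilon\le1/2$, and let $w$ be the indicator of $\{\fl{n^c}:\varepsilon N<n\le N\}$. Then $R(s)$ counts the pairs $n,n'\in(\varepsilon N,N]$ with $\fl{n^c}=s\fl{n'^c}$. For $s\in\Q_{>0}$ put
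\[
\rho_\varepsilon(s)=\frac1{H(s)}\max\Big(0,\ \frac1{\max(p,q)}-\frac\varepsilon{\min(p,q)}\Big)
\]
if $s^\gamma=p/q$ in lowest terms, and $\rho_\varepsilon(s)=0$ if $s^\gamma$ is irrational. Note that $0\le\rho_\varepsilon\le g$.

\begin{lemma}\label{corr}
There is $\sigma_0=\sigma_0(c)\in(0,1)$ such that
\[
R(s)\ll_{c,\varepsilon}Ng(s)+N^{1-\sigma_0}\qquad\text{whenever } H(s)\le N^{\sigma_0}.
\]
For each fixed $s$, we have $R(s)/N\to\rho_\varepsilon(s)$.
\end{lemma}

\begin{proof}
Write $s=a/b$ in lowest terms and $\alpha=s^\gamma$. If $R(s)>0$ then $s\asymp1$, and every counted pair satisfies
\begin{equation}\label{line}
\log s=c\log(n/n')+O(1/X),\qquad n=\alpha n'+O(\delta).
\end{equation}
Let $L=N^{\min(c-1,1)/100}$. For the upper bound we may assume that $N$ is large, $H(s)\le L$ and $R(s)>3N/L$. Since $n'$ determines $n$, two counted pairs have distinct values of $n'$ differing by at most $L$. Subtracting, we find coprime positive integers $p\asymp q$, with $q\le L$, such that $\theta=q\alpha-p$ satisfies $|\theta|\ll\delta$. For every counted pair,
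\[
\ell:=qn-pn'=\theta n'+O(L\delta).
\]
Suppose $|\theta|N\ge1/2$. Then the integer $\ell$ takes $O(|\theta|N)$ values. Each value allows $O(1+L\delta/|\theta|)=O(L\delta/|\theta|)$ values of $n'$. This gives $R(s)\ll L\delta N=o(N/L)$, contrary to our assumption.

So $|\theta|N<1/2$, and $\ell=0$ for every counted pair. That is, $(n,n')=(pt,qt)$ for an integer $t$. Put $r=p/q$. Since $H(r)H(s)\ll N^{1/50}$, \eqref{line} shows that $(r,s)$ is resonant. Also $b$ divides $\fl{(qt)^c}$, which means that $\{(qt)^c/b\}<1/b$. Apply Lemma~\ref{vdc}(b) on $(\varepsilon N/q,N/q]$ with $F=X/b$. For some $\sigma=\sigma(c)>0$ it gives
\[
R(s)\le\frac N{qb}+O(N^{1-\sigma}).
\]
As $qb\asymp H(r)H(s)$, the upper bound follows.

Now fix $s$. If $\alpha$ is irrational, then $R(s)=o(N)$, because $\|\alpha n'\|\ll\delta\to0$ for counted pairs and $(\alpha n')$ is equidistributed. If $\alpha=p/q$, then for large $N$ \eqref{line} forces
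\[
(n,n')=(pt,qt),\qquad \varepsilon N/\min(p,q)<t\le N/\max(p,q).
\]
Put $\lambda=p^c/a=q^c/b$. Such a pair is counted exactly when $\fl{a\lambda t^c}=ay$ and $\fl{b\lambda t^c}=by$ for some integer $y$. This is equivalent to $\{\lambda t^c\}<1/H(s)$. Lemma~\ref{vdc}(b) gives the stated limit.
\end{proof}

Fix $k$, and apply Proposition~\ref{moments} with $Z=N^{\sigma_0/(20k^2)}$. Then $B\asymp N$ and $Y^{4k}=o(B)$. The matrix $(w(xy))_{x,y>Z}$ is covered by $O(\log^2N)$ dyadic blocks with $A,G\ge Z$ and $AG\le X$. Its entries lie between $0$ and $1_\cA(xy)$. Applying Proposition~\ref{bilinear} to each block, with $(AG)^\gamma$ in place of $N$, gives $\Lambda\ll N^{1/2-\sigma}$ for some $\sigma>0$. Hence
\[
\E|T|^{2k}=k!\,\E Q^k+o(N^k).
\]
At most $Y^2=o(N^{\sigma_0})$ values of $s$ occur in $Q$. Lemma~\ref{corr} and the summability of $g$ therefore show that
\[
Q/N\longrightarrow V_{c,\varepsilon}:=\sum_s\rho_\varepsilon(s)f(s)
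\]
uniformly in $f$. Thus $N^{-k}\E|T|^{2k}\to k!\,\E V_{c,\varepsilon}^k$. For $k\ne l$ and large $N$ we also have $\E T^k\overline T^{\,l}=0$, since $w$ is supported on integers of size $\asymp X$.

It remains to remove the truncation. The case $\varepsilon=1/2$, a dyadic decomposition and Minkowski's inequality give $\|S_N\|_{L^{2k}}\ll_{c,k}\sqrt N$ for all $N$. So for general $\varepsilon$,
\[
\|S_N-T\|_{L^{2k}}=\|S_{\varepsilon N}\|_{L^{2k}}\ll_{c,k}\sqrt{\varepsilon N}.
\]
Also $V_{c,\varepsilon}\to V_c$ uniformly as $\varepsilon\to0$. Letting $N\to\infty$ and then $\varepsilon\to0$, and using H\"older's inequality, we obtain
\[
N^{-(k+l)/2}\,\E S_N^k\overline{S_N}^{\,l}\longrightarrow1_{k=l}\,k!\,\E V_c^k.
\]
These are the mixed moments of $\sqrt{V_c}\,\cZ$. They determine its law because $V_c$ is bounded, so convergence in distribution follows. Expanding $\E|S_N|^{2k}$ and $\E V_c^k$ by orthogonality gives the counting formula.\qed

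\section{Proof of Theorem~\ref{trans}}

In this section implied constants do not depend on $c$. Assume first that $\tau\sqrt{\log\log N}\to\infty$. We have $\delta=e^{-\tau}$. Put
\[
\xi=1-\gamma=\tau/\log X,\qquad B_0=N(1-\delta)=X\delta(1-\delta).
\]
Then $(\log X)^{-2}\le\xi=o(1)$, $\delta=X^{-o(1)}$ and $B_0=X^{1-o(1)}$. Since $1-\delta\asymp\min(1,\tau)$, considering $\tau\ge1$ and $\tau<1$ separately gives
\begin{equation}\label{small}
\xi^{1/4}+(\log\log X)^{-1/2}=o(1-\delta).
\end{equation}

Fix $0<\varepsilon\le1/2$. Consider the phase $\lambda y^\gamma$ on a subinterval of $[\varepsilon G,2G]$. Its derivatives of order $k\ge2$ have size $\asymp_{k,\varepsilon} FG^{-k}$, where $F=\xi|\lambda|G^\gamma$. By Lemma~\ref{vdc}(b), there is an absolute $\sigma_2\in(0,1/10)$ such that both conclusions of that lemma hold with error $O(G^{1-\sigma_2})$ whenever
\begin{equation}\label{range}
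X^{1/3}\le G\le X,\qquad X^{1/4}\le|\lambda|G^\gamma\le X^2.
\end{equation}

\medskip\noindent\emph{Choice of weight.} Let $\chi$ be the $1$-periodic function equal to $1_{[0,\delta)}-\delta$ on $[0,1)$. Let
\[
\chi_L(t)=\sum_{0<|h|<L}\psi_he(ht),\qquad L=\lceil\delta^{-1}\log X\rceil=X^{o(1)},
\]
be its Fej\'er mean. Then $|\chi_L|\le1$, the total variation of $\chi_L$ is at most $2$, and $|\psi_h|\le\min(\delta,1/|h|)$. By Parseval, $\int_0^1|\chi-\chi_L|^2\ll1/L=o(B_0/X)$. Define $w(m)=\chi_L(-m^\gamma)$ for $\varepsilon X<m\le X$, and $w(m)=0$ otherwise.

For $m$ in this range, $m\in\cA$ exactly when
\[
\{-m^\gamma\}<(m+1)^\gamma-m^\gamma=\delta(1+O(\xi)).
\]
By \eqref{range} with $G=X$, it follows that $1_\cA(m)-\delta=\chi(-m^\gamma)$ apart from $O(\xi N+X^{1-\sigma_2})=o(B_0)$ values of $m$. Koksma's inequality \cite[Chapter 2]{KN}, applied to $(\chi-\chi_L)^2$ and to $\chi_L^2$, now gives
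\[
\sum_{\varepsilon X<m\le X}\big(1_\cA(m)-\delta-w(m)\big)^2=o(B_0),\qquad B=(1-\varepsilon+o(1))B_0.
\]
For the initial segment,
\[
\sum_{m\le\varepsilon X}(1_\cA(m)-\delta)^2=(1-2\delta)\varepsilon^\gamma N+\delta\varepsilon N+O(1)=\varepsilon B_0+O(\xi N).
\]
Finally, $\delta\,\E|\sum_{m\le X}f(m)|=o(\sqrt{B_0})$ by \eqref{harper} and \eqref{small}. Since $\cA_N=\cA\cap[1,X]$, orthogonality yields
\begin{equation}\label{approx}
\E|S_N-T|\le(\sqrt\varepsilon+o(1))\sqrt{B_0}.
\end{equation}
We now fix $k$ and take $Z=X^{\sigma_2/(20k^2)}$, so that $Y=X^{\sigma_2/(10k)}\le X^{1/100}$.

\medskip\noindent\emph{The operator norm.} Consider a nonzero dyadic block of $(w(xy))_{x,y>Z}$, with $A<x\le2A$ and $G<y\le2G$. Then $AG\asymp X$, and by symmetry we may assume $Z\le A\le G$. For $0<|h|<L$, let $M_h$ be the matrix on this block with entries $e(-h(xy)^\gamma)1_{\varepsilon X<xy\le X}$.

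An off-diagonal entry of $M_hM_h^*$ is a sum of $e(\lambda y^\gamma)$ over an interval, where $\lambda=h(x'^\gamma-x^\gamma)$. Here $N/A\ll|\lambda|G^\gamma\ll LN$, so \eqref{range} holds. Bounding the norm of $M_hM_h^*$ by its largest absolute row sum gives
\[
\|M_h\|^2\ll G+AG^{1-\sigma_2}\ll X/Z.
\]
Summing over $h$ and over the blocks, we get $\Lambda\le X^{1/2+o(1)}Z^{-1/2}$.

\medskip\noindent\emph{Ratios of small height.} Let $s=a/b\ne1$ be in lowest terms, with $H^*(s)\le Y$ and $R(s)\ne0$. Then $s\asymp1$. With $G=X/H(s)$,
\[
R(s)=\sum_{h,h'}\psi_h\overline{\psi_{h'}}\sum_ye\big((h'b^\gamma-ha^\gamma)y^\gamma\big),
\]
where $y$ runs over a subinterval of $[\varepsilon G,G]$. Put $r=h'/h$. If $r<0$ or $|\log r-\gamma\log s|>X^{-1/2}$, then \eqref{range} holds. These terms contribute $O(X^{1-\sigma_2+o(1)})$.

For the remaining terms, $r\asymp1$. The pair $(r,s)$ is resonant, because $H(r)H(s)\le X^{1/100+o(1)}$ and $c-1\ge(\log X)^{-2}$. Moreover $r\ne s$, because $\xi|\log s|\ge\xi/Y>X^{-1/2}$. By \eqref{sep},
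\[
\frac1{H(r)H(s)}\le|\log r-\log s|\ll\xi.
\]
For a given $r=p/q$ in lowest terms, the terms $(h',h)=\pm(pt,qt)$ contribute
\[
\ll G\sum_{t\ge1}\min\Big(\delta,\frac1{t\min(p,q)}\Big)^2\ll\frac{G\delta}{H(r)}=\frac N{H(r)H(s)}.
\]
Lemma~\ref{res} and \eqref{small} now give
\[
\sum_{s\ne1,\ H^*(s)\le Y}|R(s)|\ll N\xi^{1/4}+Y^2X^{1-\sigma_2+o(1)}=o(B_0).
\]

\medskip\noindent\emph{Conclusion.} Since $R(1)=B$, we have $Q=(1+o(1))B$ uniformly in $f$. Proposition~\ref{moments} gives $\E|T|^{2k}\sim k!\,B^k$ for every $k$. As before, the unbalanced mixed moments vanish for large $N$. Hence $T/\sqrt B\to\cZ$ in distribution, and $\E|T|\sim\frac{\sqrt\pi}2\sqrt B$ by uniform integrability. Letting $\varepsilon\to0$ in \eqref{approx} proves \eqref{transeq}.

This argument works along any sequence of $N$ tending to infinity. For the unconditional statement we may therefore pass to a subsequence on which $\tau$ has a limit in $[0,\infty]$. If the limit is positive, \eqref{transeq} applies. If it is zero, then $X\sim N$ and, as in \cite{ZZ},
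\[
\E|S_N|\le\E\Big|\sum_{m\le X}f(m)\Big|+\sqrt{X-N}=o(\sqrt N).
\]
This completes the proof.\qed

\end{document}
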